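\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[a4paper,total={426pt,674pt}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Clamped plates under tension]{A short proof of two isoperimetric inequalities for clamped plates under tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Szeg\H{o}-type and Saint--Venant-type inequalities of Freitas and Leylekian for the clamped operator $\Delta^2-\tau\Delta$, in every dimension and for every $\tau\geq0$. Both are read off from one explicit test function on the ball, obtained by truncating the slope of Talenti's radial competitor. No auxiliary minimisation problem, maximum principle or special function is involved. The argument also identifies the cases of equality.
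\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the operator $S_\tau=\Delta^2-\tau\Delta$, which describes a plate under a lateral tension $\tau\geq0$. The plate occupies a non-empty open set $\Omega\subset\R^d$ of finite volume, $d\geq1$, and is clamped along its boundary. No regularity, boundedness or connectedness of $\Omega$ is assumed.

Two quantities will be considered. The first is the lowest eigenvalue $\Gamma(\Omega,\tau)$ of the problem
\[
\Delta^2u-\tau\Delta u=\Gamma u\quad\text{in }\Omega,\qquad u\in H_0^2(\Omega).
\]
The second is the torsional rigidity $T(\Omega,\tau)=\int_\Omega w$, where the torsion function $w$ solves
\[
\Delta^2w-\tau\Delta w=1\quad\text{in }\Omega,\qquad w\in H_0^2(\Omega).
\]
Throughout, $B$ is the ball centred at the origin with $|B|=|\Omega|$. Our purpose is to give a simpler proof of the two main results of Freitas and Leylekian~\cite{FL}.

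\begin{thmx}[Szeg\H{o}-type result]\label{thmA}
If $\tau\geq0$ and some first eigenfunction of $S_\tau$ on $\Omega$ is of one sign, then
\[
\Gamma(\Omega,\tau)\geq\Gamma(B,\tau).
\]
\end{thmx}

\begin{thmx}[Saint--Venant-type inequality]\label{thmB}
For every $\tau\geq0$,
\[
T(\Omega,\tau)\leq T(B,\tau).
\]
\end{thmx}

Note that the torsion function is allowed to change sign in Theorem~\ref{thmB}.

\subsection*{Motivations and state-of-the-art}

For $\tau=0$, Theorem~\ref{thmA} goes back to Szeg\H{o}~\cite{Sze}. In that case the sign assumption was removed by Nadirashvili~\cite{Nad} for $d=2$ and by Ashbaugh and Benguria~\cite{AB} for $d=3$, and proofs for $d=4,5$ were recently announced in~\cite{Sur,DSZ}. Theorem~\ref{thmB} for $\tau=0$ is due to Ashbaugh, Bucur, Laugesen and Leylekian~\cite{ABLL}.

A basic tool in this subject is Talenti's idea~\cite{Tal76,Tal81} of rearranging the Laplacian of a test function. Positive tension is an obstacle to it, because the resulting function may have a larger gradient than the original one. The only proofs we know for $\tau>0$ are those of~\cite{FL}. They rearrange $-\Delta u+\frac\tau2u$ instead, and invoke a comparison theorem for operators with a zero-order term. The competitor is then no longer clamped, and the missing boundary condition is recovered by studying the minimisers of an auxiliary constrained problem. Theorem~\ref{thmB} requires in addition a problem on two coupled balls, whose monotonicity in the radii is established by a long computation with Bessel functions.

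Our argument dispenses with all these steps. Several of its ingredients are borrowed. The level-set inequality of Lemma~\ref{lem:level} is Talenti's~\cite{Tal76}, and so is the use of signed rearrangements for plates~\cite{Tal81}. The idea of discarding the lower-order terms on the set where the test function is negative comes from~\cite{ABLL}, and is also used in~\cite{FL}. For $\tau=0$, symmetrising a sign-changing function on a single ball, so as to avoid the two-ball problem, was proposed in~\cite{ABLL} and developed by Bucur and Laugesen~\cite{BLa,BLb}. What we add is the truncation described next, which handles the tension.

\subsection*{Sketch of the proofs}

Take $u\in H_0^2(\Omega)$, and let $z\in H_0^1(B)$ be Talenti's competitor, defined by $-\Delta z=(-\Delta u)^*$, where $^*$ is the signed Schwarz symmetrisation. Since $\Delta u$ has mean zero, $z$ is clamped. Its only defect is that it may be too steep.

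Now, for a radially decreasing function $v$ vanishing on $\partial B$,
\[
2\int_Bv-\tau\int_B|\nabla v|^2=\int_B\Big(\frac{2|x|}{d}\,|\nabla v|-\tau|\nabla v|^2\Big),
\]
so nothing is gained by having a slope larger than $|x|/(d\tau)$. We therefore choose $v$ with
\[
|\nabla v|=\min\Big\{|\nabla z|,\frac{|x|}{d\tau}\Big\}.
\]
This function is still clamped, and the truncation does not increase the $L^2$ norm of the Laplacian. It is the test function that proves Theorem~\ref{thmB}. The same construction works when the uniform load is replaced by any load $f\geq0$, and taking $f$ proportional to the eigenfunction proves Theorem~\ref{thmA}.

\subsection*{Ancillary results and structure of the paper}

Section~\ref{sec:prelim} recalls the classical facts we use. Both theorems are proved in Section~\ref{sec:main}. In Section~\ref{sec:equality}, which is not needed for these proofs, we determine the cases of equality, a question left open in~\cite{FL}.

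\subsection*{Notations}
\begin{itemize}
\item[$\cdot$] $V=|\Omega|=|B|$, and $\omega_d$ is the volume of the unit ball.
\item[$\cdot$] $P(s)=d\,\omega_d^{1/d}s^{1-1/d}$ is the perimeter of a ball of volume $s>0$.
\item[$\cdot$] $\Per(A)$ is the perimeter of $A$ in $\R^d$, in the sense of De Giorgi.
\item[$\cdot$] $u_+=\max(u,0)$, and $\|\cdot\|$ is the $L^2$ norm. Functions in $H_0^2$ are extended by zero.
\item[$\cdot$] $E(u)=\|\Delta u\|^2+\tau\|\nabla u\|^2$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection*{First eigenvalue and torsional rigidity}
We use the standard characterisations
\begin{equation}\label{eq:var}
\Gamma(\Omega,\tau)=\min_{u\in H_0^2(\Omega)\setminus\{0\}}\frac{E(u)}{\|u\|^2}>0,
\qquad
T(\Omega,\tau)=\max_{u\in H_0^2(\Omega)}\Big(2\int_\Omega u-E(u)\Big)>0.
\end{equation}
The extremal functions are the first eigenfunctions and the torsion function, respectively. Observe also that $\int_\Omega\Delta u=0$ for all $u\in H_0^2(\Omega)$, since $C_c^\infty(\Omega)$ is dense and $V<\infty$.

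\subsection*{Symmetrisation techniques}
For $g\in L^2(\Omega)$, of any sign, $g^\#$ denotes the non-increasing function on $(0,V)$ which is equimeasurable with $g$, and $g^*(x)=g^\#(\omega_d|x|^d)$ for $x\in B$. These three functions have the same integral and the same $L^2$ norm. Moreover (see~\cite[Chapter~1]{Kes}),
\begin{equation}\label{eq:HL}
\int_Ag\leq\int_0^{|A|}g^\#\qquad\text{for every measurable }A\subset\Omega.
\end{equation}

We need two geometric facts. The isoperimetric inequality states that $\Per(A)\geq P(|A|)$ whenever $0<|A|<\infty$, with equality only if $A$ is a ball up to a null set~\cite[Chapter~14]{Mag}. The coarea formula states that $\int|\nabla\varphi|=\int_0^\infty\Per(\{\varphi>t\})\,dt$ for non-negative $\varphi\in W^{1,1}(\R^d)$~\cite[Theorem~3.40]{AFP}. They have the following classical consequence~\cite{Tal76}, whose proof we include.

\begin{lemma}\label{lem:level}
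Let $u\in H_0^2(\Omega)$ and $M=\esssup u_+\in[0,\infty]$. For $t\geq0$, set
\[
\mu(t)=|\{u>t\}|,\qquad q(t)=-\int_{\{u>t\}}\Delta u.
\]
Then $\int_0^Mq=\|\nabla u_+\|^2$. Furthermore, for a.e.\ $t\in(0,M)$ we have $q(t)>0$ and
\begin{equation}\label{eq:level}
P(\mu(t))^2\leq\Per(\{u>t\})^2\leq-\mu'(t)\,q(t).
\end{equation}
\end{lemma}

\begin{proof}
For $t\geq0$ the function $(u-t)_+$ belongs to $H_0^1(\Omega)$. Integration by parts and Fubini's theorem give the first formula below, and the coarea formula gives the second:
\[
\int_{\{u>t\}}|\nabla u|^2=-\int_\Omega(u-t)_+\Delta u=\int_t^\infty q,
\qquad
\int_{\{u>t\}}|\nabla u|=\int_t^\infty\Per(\{u>\theta\})\,d\theta.
\]
Taking $t=0$ proves the first claim. By the Cauchy--Schwarz inequality on $\{t<u\leq t+h\}$,
\[
\Big(\int_t^{t+h}\Per(\{u>\theta\})\,d\theta\Big)^2\leq\big(\mu(t)-\mu(t+h)\big)\int_t^{t+h}q.
\]
Dividing by $h^2$ and letting $h\downarrow0$ yields the second inequality in~\eqref{eq:level} for a.e.\ $t$. The first is the isoperimetric inequality. Since $P(\mu(t))>0$ and $\mu'(t)\leq0$, it follows that $q(t)>0$.
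\end{proof}

\section{Szeg\H{o}- and Saint--Venant-type results}\label{sec:main}

\subsection{A one-ball comparison}

Both theorems rest on the following statement, in which $u$ may change sign.

\begin{proposition}\label{prop:main}
Let $\tau\geq0$, $u\in H_0^2(\Omega)$ and $f\in L^2(\Omega)$ with $f\geq0$. There is a radial function $v\in H_0^2(B)$ such that
\begin{equation}\label{eq:main}
2\int_\Omega fu-E(u)\leq2\int_Bf^*v-E(v).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $u\geq0$ be a first eigenfunction with $\|u\|=1$, and write $\gamma=\Gamma(B,\tau)$. Apply Proposition~\ref{prop:main} with $f=\gamma u$. Since $\|f^*\|=\gamma$ and $E(v)\geq\gamma\|v\|^2$,
\[
2\gamma-\Gamma(\Omega,\tau)\leq2\int_Bf^*v-E(v)\leq\gamma\big(2\|v\|-\|v\|^2\big)\leq\gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Apply Proposition~\ref{prop:main} with $f=1$ and $u=w$. By~\eqref{eq:var},
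\[
T(\Omega,\tau)=2\int_\Omega w-E(w)\leq2\int_Bv-E(v)\leq T(B,\tau).\qedhere
\]
\end{proof}

\begin{remark}
The choice $f=\gamma u_+$ shows in the same way that $E(u)\geq\Gamma(B,\tau)\|u_+\|^2$ for every $u\in H_0^2(\Omega)$. The negative part of $u$ is not controlled at the same time, so the sign assumption in Theorem~\ref{thmA} is not removed.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:main}}\label{subsec:proof}

\subsubsection*{The competitor}
For $s\in[0,V]$ define
\[
F(s)=\int_0^sf^\#,\qquad Q(s)=\int_0^s(-\Delta u)^\#,\qquad R(s)=\min\Big\{Q(s),\frac{F(s)}{\tau}\Big\},
\]
with $R=Q$ if $\tau=0$. The function $Q$ is concave and vanishes at $0$ and at $V$, so $Q\geq0$. As $F\geq0$, we have $R\in H_0^1(0,V)$, $R\geq0$ and $\tau R\leq F$.

Let $v\in H^2\cap H_0^1(B)$ be the solution of $-\Delta v=R'(\omega_d|x|^d)$, which is radial. Write $r=|x|$ and $s=\omega_dr^d$, so that $ds=P(s)\,dr$. By the divergence theorem,
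\[
-\partial_rv=\frac{R(s)}{P(s)},\qquad\text{and hence}\qquad v=\int_s^V\frac{R}{P^2}.
\]
Because $R(V)=0$, the normal derivative of $v$ vanishes on $\partial B$, and so $v\in H_0^2(B)$. These formulas give $\|\nabla v\|^2=\int_0^VR^2/P^2$ and, by Fubini's theorem, $\int_Bf^*v=\int_0^VFR/P^2$. Thus
\begin{equation}\label{eq:H}
2\int_Bf^*v-\tau\|\nabla v\|^2=\int_0^VH,\qquad\text{where}\quad H=\frac{(2F-\tau R)R}{P^2}\geq0.
\end{equation}

\subsubsection*{The bending term}
We claim that
\begin{equation}\label{eq:bending}
\|\Delta v\|^2=\int_0^V(R')^2\leq\int_0^V(Q')^2=\|\Delta u\|^2.
\end{equation}
Only the inequality needs a proof, and only for $\tau>0$. Put $\eta=Q-R$, which is non-negative and vanishes at $0$. We have $R'=f^\#/\tau$ a.e.\ on $\{\eta>0\}$, and $\eta'=0$ a.e.\ on $\{\eta=0\}$. Writing $f^\#=\int_0^\infty\mathbf 1_{\{f^\#>t\}}\,dt$, we get
\[
\int_0^V\big((Q')^2-(R')^2\big)\geq2\int_0^VR'\eta'=\frac2\tau\int_0^Vf^\#\eta'=\frac2\tau\int_0^\infty\eta\big(|\{f>t\}|\big)\,dt\geq0.
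\]

\subsubsection*{The lower-order terms}
Let $M$, $\mu$ and $q$ be as in Lemma~\ref{lem:level}. By that lemma and~\eqref{eq:HL}, $0<q\leq Q(\mu)$ a.e.\ in $(0,M)$. For each $s$, the maximum of $y\mapsto(2F(s)-\tau y)y$ over $[0,Q(s)]$ is attained at $y=R(s)$, and it equals $P(s)^2H(s)$. Together with~\eqref{eq:level}, this gives
\begin{equation}\label{eq:key}
2F(\mu)-\tau q\leq\frac{P(\mu)^2}{q}\,H(\mu)\leq-\mu'H(\mu)\qquad\text{a.e.\ in }(0,M).
\end{equation}
On the other hand, $\|\nabla u\|^2\geq\int_0^Mq$ by Lemma~\ref{lem:level}, and by~\eqref{eq:HL},
\[
\int_\Omega fu\leq\int_\Omega fu_+=\int_0^M\Big(\int_{\{u>t\}}f\Big)dt\leq\int_0^MF(\mu)\,dt.
\]
Consequently,
\begin{equation}\label{eq:lower}
2\int_\Omega fu-\tau\|\nabla u\|^2\leq\int_0^M\big(2F(\mu)-\tau q\big)\,dt\leq\int_0^M-\mu'H(\mu)\,dt\leq\int_0^{\mu(0)}H\leq\int_0^VH.
\end{equation}
The third inequality holds because $t\mapsto\int_0^{\mu(t)}H$ is non-negative and non-increasing, with derivative $\mu'H(\mu)$ almost everywhere. Combining~\eqref{eq:H}, \eqref{eq:bending} and~\eqref{eq:lower} proves~\eqref{eq:main}.\qed

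\section{The case of equality}\label{sec:equality}

Since the isoperimetric inequality enters the proof directly, its rigidity is inherited by both theorems. For the torsional rigidity with $\tau=0$, the next result is in~\cite{ABLL}.

\begin{theorem}
Equality holds in Theorem~\ref{thmA} (under its sign assumption), or in Theorem~\ref{thmB}, if and only if there is an open ball $D\supset\Omega$ of volume $V$ such that $H_0^2(\Omega)=H_0^2(D)$.
\end{theorem}

\begin{remark}
The identity $H_0^2(\Omega)=H_0^2(D)$ says that $D\setminus\Omega$ has zero $H^2$-capacity (see~\cite[Chapter~9]{AH}). This is the characterisation anticipated in~\cite{FL}.
\end{remark}

\begin{proof}
The condition is sufficient by~\eqref{eq:var}. Conversely, assume equality, and take $u$ and $f$ as in the proof of the corresponding theorem. Then~\eqref{eq:main} is an equality. Hence so is every step of~\eqref{eq:lower}, and so is~\eqref{eq:key} almost everywhere.

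Neither $f$ nor $u_+$ vanishes identically, so the concave functions $F$ and $Q$ are positive on $(0,V)$. The same is then true of $H\geq FR/P^2$, and the last step of~\eqref{eq:lower} forces $\mu(0)=V$. For a.e.\ $t\in(0,M)$ we have $Q(\mu(t))\geq q(t)>0$, hence $0<\mu(t)<V$ and $H(\mu(t))>0$. Equality in~\eqref{eq:key} thus implies equality throughout~\eqref{eq:level}, so that $\{u>t\}$ agrees with an open ball $D_t$ up to a null set. These balls increase, as $t\downarrow0$, to an open ball $D$ of volume $\mu(0)=V$, which agrees with $\Omega$ up to a null set. Since $\Omega$ is open, $\Omega\subset D$.

It follows that $u\in H_0^2(D)$ and, by the assumed equality, that $u$ is extremal in~\eqref{eq:var} for $D$. It therefore solves the corresponding equation in $D$, and is smooth there by interior regularity. By continuity $u\geq t$ on $D_t$, so $u>0$ everywhere in $D$. Finally, let $\varphi\in C_c^\infty(D)$. Multiplication by $\varphi/u\in C_c^\infty(D)$ maps $H_0^2(\Omega)$ into itself, whence $\varphi=(\varphi/u)\,u\in H_0^2(\Omega)$. By density, $H_0^2(D)=H_0^2(\Omega)$.
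\end{proof}

\end{document}
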